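\documentclass[12pt,twoside]{amsart}

\usepackage{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\title[A Barth theorem via lengths of extremal rays]
{A Barth theorem for singular varieties via lengths of extremal rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14E30; Secondary 14J45, 14F45}
\keywords{lengths of extremal rays, Fano varieties, Barth's theorem, Bend-and-Break}

\DeclareMathOperator{\NE}{\overline{NE}}
\DeclareMathOperator{\Mor}{Mor}
\newcommand{\Hp}{\overline{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
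\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove that a $\Q$-factorial Fano variety of dimension $n$ and Picard number one, with an extremal ray of length $\ell$, has the pure cohomology of projective space in degrees less than $2\ell-n$. The singularities are otherwise arbitrary, and the range is sharp. The same holds for the general fiber of a Mori fiber space.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Unless stated otherwise, varieties are complex and cohomology has rational coefficients. The aim of this paper is to show that a long extremal ray controls the topology of a variety, even a very singular one. Building on \cite{Mori79}, the smooth $n$-folds with an extremal ray of length $n+1$ or $n$ were classified in \cite{CMSB, Miyaoka04, DH17}. Recently \cite{FJLR} treated singular pairs with a ray of length greater than $n$, and asked whether the study of long rays can be carried further in the singular setting. Much shorter rays already have topological consequences: by \cite{Wisniewski90}, a Fano manifold on which every rational curve has anticanonical degree greater than $n/2+1$ has $b_2=1$. This resembles the first case of Barth's theorem \cite{Barth70}, which says that a submanifold of small codimension in projective space has the cohomology of projective space in low degrees.

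\medskip

Our main result is a Barth theorem whose numerical hypothesis is the length of a single ray. It requires no embedding, it allows singularities worse than log canonical, and it has content for every length greater than $(n+1)/2$. For a projective variety $F$ with a resolution $\widetilde F\to F$, we write
\[
\Hp^i(F):=\operatorname{Im}\bigl(H^i(F)\to H^i(\widetilde F)\bigr).
\]
This is the pure part $\operatorname{Gr}^W_iH^i(F)$ of the cohomology of $F$ (see \cite[8.2.5]{Deligne74}). It equals $H^i(F)$ when $F$ has quotient singularities.

\begin{thm}\label{thm:main}
Let $X$ be a normal $\Q$-factorial projective variety and let $\Delta$ be an effective $\mathbb R$-divisor on $X$. Let $\varphi\colon X\to W$ be the contraction of a $(K_X+\Delta)$-negative extremal ray $R\subset\NE(X)$, and suppose that a general fiber $F$ has dimension $n>0$. Put
\[
l(R):=\inf\bigl\{-(K_X+\Delta)\cdot C \mid C \textrm{ is a rational curve with }[C]\in R\bigr\}.
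\]
Then
\[
\Hp^i(F)\simeq H^i(\PP^n)\qquad\textrm{for all } i<2\,l(R)-n.
\]
\end{thm}

The contraction exists if $(X,\Delta)$ is log canonical, or more generally if $R$ is rational and relatively ample at infinity (\cite[Theorem 1.1]{Fujino11}). The range of degrees cannot be enlarged (see Remark \ref{rem:sharp}). Taking $W$ to be a point gives the following statements about Fano varieties.

\begin{cor}\label{cor:fano}
Let $X$ be an $n$-dimensional normal $\Q$-factorial projective variety of Picard number one with $-K_X$ ample. Suppose that $\Hp^i(X)\not\simeq H^i(\PP^n)$. Then $X$ contains a rational curve $C$ with
\[
-K_X\cdot C\leq \frac{n+i}{2}.
\]
\end{cor}

\begin{cor}\label{cor:quotient}
Let $X$ be an $n$-dimensional Fano variety of Picard number one with quotient singularities, and suppose that $-K_X\cdot C\geq \ell$ for every rational curve $C$. Then $H^i(X)\simeq H^i(\PP^n)$ for $i<2\ell-n$. A subvariety of codimension $j<\ell-n/2$ meets every subvariety of dimension at least $j$.
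\end{cor}

In degree two we obtain a singular version of the theorem of \cite{Wisniewski90}.

\begin{cor}\label{cor:picard}
In the setting of Theorem \ref{thm:main}, if $l(R)>n/2+1$, then $F$ has Picard number one.
\end{cor}

On a Fano manifold, the minimal rational curves of degree $\ell$ through a general point sweep out a locus of dimension $\ell-1$ (see \cite{Ionescu86, Wisniewski91}). The main obstacle to Theorem \ref{thm:main} is that this fails badly for singular varieties. The cone $\PP(1^n,2)$ is terminal for $n\geq 3$ and has length $n/2+1$, but only one minimal curve passes through a general point. Our method gives the optimal substitute.

\begin{thm}\label{thm:locus}
Let $(X,\Delta)$, $R$, $F$ and $n$ be as in Theorem \ref{thm:main}, but in place of $\Q$-factoriality assume only that $K_X+\Delta$ is $\mathbb R$-Cartier. Suppose that $(n+1)/2<l(R)\leq n$. Then the rational curves $C\subset F$ through a general point with $-(K_X+\Delta)\cdot C<2\,l(R)$ sweep out a locus of dimension at least $2\,l(R)-n-1$.
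\end{thm}

\begin{rem}
Theorem \ref{thm:main} is not a classification. By analogy with Hartshorne's conjecture, one may expect Fano manifolds with very long rays to be weighted complete intersections; see \cite{IR13, Fedorov26} for results on embedded manifolds, and \cite{Lazarsfeld80} for a Barth theorem for covers of $\PP^n$. We do not prove this. We also leave open the parts of lower weight in $H^i(F)$, birational contractions, and the question of whether $\Q$-factoriality is needed in Theorem \ref{thm:main}.
\end{rem}

The proof has three parts. First, \cite{JLR26} provides families of rational curves of high degree whose dimension is almost as large as possible. We break short curves off these families one at a time. A single step may produce too small a family of short curves, but only if the earlier steps produced a surplus. Second, we show that cohomology classes can be transported along short curves, and that two such transports can be composed whenever the intermediate point moves in a large enough family. This condition is modeled on the secant defect of projective geometry (see \cite{Zak93}), and the proof uses the decomposition theorem \cite{BBD}. Third, we use a variant of the rational quotient of \cite{Campana92, KMM92} to connect any two points by such compositions. The strategy of breaking curves of high degree, in place of deforming short curves through the singular locus, comes from \cite{FJLR, JLR26}.

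Section \ref{sec2} contains the results on rational curves, including the proof of Theorem \ref{thm:locus}. Section \ref{sec3} contains the cohomological argument and the proofs of Theorem \ref{thm:main} and its corollaries.

\section{Rational curves on singular varieties}\label{sec2}

We work in the following situation, in which the canonical class enters only through the Fujita invariant.

\begin{setup}\label{setup}
Let $X\subset\PP^M$ be a normal uniruled projective variety of dimension $n$ with hyperplane class $H$, and let $\pi\colon Y\to X$ be a resolution. Put
\[
a:=\min\{c\in\mathbb R\mid K_Y+c\,\pi^*H \textrm{ is pseudo-effective}\}.
\]
The \emph{degree} of a curve $C$ on $X$ is $aH\cdot C$. We fix a real number $\ell>(n+1)/2$ and assume that every rational curve on $X$ has degree at least $\ell$. A \emph{line} is a rational curve of degree less than $2\ell$.
\end{setup}

\begin{rem}\label{rem:setup}
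Let $X\subset \PP^M$ be a normal projective variety with $-(K_X+\Delta)\equiv cH$, where $\Delta$ is effective and $c>0$. A general complete intersection curve $C$ lies in the smooth locus and satisfies $K_X\cdot C\leq -cH\cdot C$. Thus $X$ is uniruled by \cite{MM86}, and $a\geq c$. So Setup \ref{setup} applies as soon as $-(K_X+\Delta)\cdot C\geq\ell>(n+1)/2$ for all rational curves $C$.
\end{rem}

\subsection{Correspondences}

It is convenient to count dimensions using generic points. Fix an algebraically closed field $\Omega$ of infinite transcendence degree over $\C$. A \emph{point} will mean an $\Omega$-valued point. The \emph{locus} of a tuple of points $u$ is the smallest closed subvariety defined over $\C$ which contains it. Loci over other algebraically closed subfields of $\Omega$ are defined in the same way. A point of $X$ is \emph{generic} if its locus is $X$. We write
\[
\dim(u/v):=\operatorname{trdeg}\bigl(\C(u,v)/\C(v)\bigr),
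\]
so that $\dim(u,w/v)=\dim(u/v,w)+\dim(w/v)$. We call $u$ and $w$ \emph{independent over $v$} if $\dim(u/v,w)=\dim(u/v)$. This condition is symmetric in $u$ and $w$. It can always be achieved by moving $u$ by an automorphism of $\Omega$ over $\C(v)$.

\begin{defn}\label{def:closed}
Let $\cG$ be a set of irreducible closed subvarieties of $X\times X$, and call a pair of points \emph{good} if its locus belongs to $\cG$. For an integer $f\geq 0$, we say that $\cG$ is \emph{$f$-closed} if the following conditions hold.
\begin{enumerate}[(a)]
\item $\cG$ is closed under passing to subvarieties and under exchanging the factors.
\item If $x$ and $y$ lie on a line, then $(x,y)$ is good.
\item If $(x,z)$ and $(z,y)$ are good and $\dim(z/x,y)\geq f$, then $(x,y)$ is good.
\end{enumerate}
\end{defn}

Since $\dim(y/x)\leq n$, the inequality in (c) holds whenever
\begin{equation}\label{eq:rule}
\dim(y,z/x)\geq n+f.
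\end{equation}
The goal of this section is the following theorem.

\begin{thm}\label{thm:closed}
In Setup \ref{setup}, let $\cG$ be $f$-closed with $0\leq f<2\ell-n-1$. Among the members of $\cG$ containing the diagonal there is a unique one, $S$, of maximal dimension. Suppose that $S\neq X\times X$. Then the field
\[
K_S:=\{\phi\in\C(X)\mid \mathrm{pr}_1^*\phi=\mathrm{pr}_2^*\phi \textrm{ on } S\}
\]
contains a non-constant function, and no non-constant $\phi\in K_S$ has an ample $\Q$-Cartier divisor of poles.
\end{thm}

In particular $X\times X\in\cG$ if $X$ is $\Q$-factorial of Picard number one.

\subsection{Breaking curves of high degree}

Fix a generic point $o\in X$. Let $\Bbbk\subset \Omega$ be the algebraic closure of $\C(o)$, and lift $o$ to a vector $P_0\in\Bbbk^{M+1}$. A morphism $\PP^1\to X$ of $H$-degree $D$ which sends $0$ to $o$ is given by a unique polynomial
\[
P(s)=P_0+P_1s+\dots+P_Ds^D
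\]
with vector coefficients. This polynomial has no zeros, and $P_D\neq 0$. We will degenerate such morphisms inside the affine space of all $(P_1,\dots,P_D)$, as in the theory of quasi-maps.

\begin{defn}
A \emph{based family} is an irreducible closed $\Bbbk$-subvariety $Z$ of this affine space which is stable under the rescalings $P(s)\mapsto P(cs)$, and whose generic point $P$ is a morphism to $X$ as above. We allow $D=0$. We put
\[
e(Z):=aD,\qquad \delta(Z):=e(Z)-\dim Z.
\]
An \emph{end point} of $Z$ is a point of $X$ with the same locus over $\C$ as $P(\infty)=[P_D]$.
\end{defn}

The existence of large based families rests on the genus zero case of a theorem of Jovinelly, Lehmann and Riedl.

\begin{thm}[{\cite[Theorem 1.7]{JLR26}}]\label{thm:JLR}
Let $Y$ be a smooth uniruled projective variety and let $L$ be a big and nef Cartier divisor on $Y$. Let $a$ be the least real number such that $K_Y+aL$ is pseudo-effective. Then infinitely many irreducible components $N\subset\Mor(\PP^1,Y)$ parametrize dominant families of maps $g$ and satisfy $\dim N>aL\cdot g_*\PP^1$.
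\end{thm}

\begin{lem}\label{lem:families}
Every based family satisfies $\delta(Z)\geq 0$. For every $\epsilon>0$ there are real numbers $\delta_*\leq n$ and $e_*$ with the following properties.
\begin{enumerate}[\rm(1)]
\item If $e(Z)\geq e_*$, then $\delta(Z)\geq\delta_*$.
\item There are based families $Z$ with $e(Z)$ arbitrarily large and $\delta(Z)\leq\delta_*+\epsilon$ whose end points are generic.
\end{enumerate}
\end{lem}

\begin{proof}
The generic member of $Z$ lifts to a map $g\colon\PP^1\to Y$. This map is free since $o$ is generic (see \cite[II.3.11]{Kollar96}). In particular $g_*\PP^1$ is non-negative on pseudo-effective divisors, so
\[
\dim Z\leq h^0\bigl(g^*T_Y(-1)\bigr)=-K_Y\cdot g_*\PP^1\leq e(Z).
\]

Now apply Theorem \ref{thm:JLR} with $L=\pi^*H$. Since $L$ is big, only finitely many dominant components have $L$-degree below a given bound. Thus the components $N$ have unbounded degrees. Imposing $g(0)=o$ lowers the dimension by $n$, so we obtain based families with $e(Z)$ arbitrarily large and $\delta(Z)<n$. Therefore
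\[
\delta_*:=\liminf_{e(Z)\to\infty}\delta(Z)-\frac{\epsilon}{2}
\]
is at most $n$ and satisfies (1) and (2), apart from the condition on end points. To obtain that condition, enlarge $Z$ using the connected group of automorphisms of $\PP^1$ fixing $0$. This does not increase $\delta(Z)$. Afterwards $P(\infty)$ specializes to $o$, so it is generic.
\end{proof}

The next lemma is a form of Bend-and-Break which keeps track of dimensions. It makes no use of the deformation theory of the curves that break off.

\begin{lem}\label{lem:break}
Let $Z$ be a based family with $e(Z)>0$ and let $z$ be an end point of $Z$. Then there are a based family $Z'$, an end point $z'$ of $Z'$, and a real number $\lambda\geq\ell$ such that:
\begin{enumerate}[\rm(1)]
\item $\dim(z/z')\geq\lambda-1+\delta(Z')-\delta(Z)$;
\item if $\lambda<2\ell$, then $z$ and $z'$ lie on a line;
\item $e(Z)-e(Z')\leq\frac{\ell}{\ell-1}\bigl(n+1+\delta(Z)\bigr)$.
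\end{enumerate}
Given a point $y$, we may choose $z'$ to be independent of $y$ over $z$.
\end{lem}

\begin{proof}
The conditions on $(z,z')$ depend only on the locus of this pair. So it suffices to prove (1)--(3) for one end point $z$, and the last assertion is then automatic.

Let $\widetilde Z\subset Z\times X$ be the closure of the graph of $P\mapsto[P_D]$. This is the blow-up of the ideal generated by the coordinates of $P_D$, so $\{P_D=0\}$ is a Cartier divisor on $\widetilde Z$. Letting $c$ tend to $0$ in $P(cs)$, we see that this divisor has the same image in $X$ as $\widetilde Z$. Choose an irreducible component of the divisor which dominates this image, and let $(P',z)$ be its generic point over $\Bbbk$. Then $z$ is an end point of $Z$ and
\begin{equation}\label{eq:divisor}
\dim(P',z/o)=\dim Z-1.
\end{equation}
Write $P'=uQ$, where $u$ is a scalar polynomial with $u(0)=1$ and $Q$ has no zeros. The chosen component is stable under rescaling, so the locus of $Q$ over $\Bbbk$ is a based family $Z'$. Put $z'=Q(\infty)$. If $r$ is the number of distinct roots of $u$, then $\dim(P'/o)\leq\dim Z'+r$. Together with \eqref{eq:divisor} this gives
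\begin{equation}\label{eq:count}
\dim(z/z')\geq\dim(z/P',o)\geq e(Z)-e(Z')-r-1+\delta(Z')-\delta(Z).
\end{equation}

We next describe the broken curve. Choose a germ of a smooth curve $T$ over $\Omega$ and a map $T\to\widetilde Z$ whose special value is $(P',z)$ and whose general value is a morphism of $H$-degree $D$. The indeterminacy points of the induced map $T\times\PP^1\dashrightarrow X$ lie in the special fiber, at $\infty$ and at the roots of $u$. Resolve them by blowing up points. Over each indeterminacy point the new special fiber contains a tree of rational curves. Counted with multiplicities, its $H$-degree is the order of vanishing there of $P'$, regarded as a binary form of degree $D$. This order is positive, so each tree has degree at least $\ell$. Let $\lambda$ be the degree of the tree over $\infty$. Then
\begin{equation}\label{eq:loss}
e(Z)-e(Z')\geq\lambda+r\ell.
\end{equation}
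The image of the tree over $\infty$ is connected and contains $z$ and $z'$. If $\lambda<2\ell$, it is a single rational curve. This proves (2).

Since $\ell>1$, (1) follows from \eqref{eq:count} and \eqref{eq:loss}. Finally \eqref{eq:loss} gives $r\leq (e(Z)-e(Z'))/\ell$. Substituting this into \eqref{eq:count} and using $\dim(z/z')\leq n$ and $\delta(Z')\geq 0$, we obtain (3).
\end{proof}

Two applications of Lemma \ref{lem:break} already determine how many lines pass through a general point.

\begin{proof}[Proof of Theorem~\ref{thm:locus}]
By Remark \ref{rem:setup}, Setup \ref{setup} applies to $F$ with $\ell=l(R)$. Let $0<\epsilon<2\ell-n-1$. Take $Z_0$ as in Lemma \ref{lem:families}(2), with generic end point $z_0$. Apply Lemma \ref{lem:break} twice to get $(Z_1,z_1)$ and $(Z_2,z_2)$, and put $\delta_j=\delta(Z_j)$. Part (1) of that lemma shows $\delta_1\leq\delta_0+n$. So by part (3) we have $e(Z_1),e(Z_2)\geq e_*$ if $e(Z_0)$ is large, and hence $\delta_1,\delta_2\geq\delta_0-\epsilon$. In the first step $\lambda\leq n+1+\epsilon<2\ell$, so $z_0$ and $z_1$ lie on a line. Moreover
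\[
\dim(z_0/z_1)\geq\ell-1+\delta_1-\delta_0,\qquad
\dim(z_1)\geq\dim(z_1/z_2)\geq\ell-1+\delta_2-\delta_1.
\]
If $z_1$ is generic, then
\[
\dim(z_1/z_0)=\dim(z_0/z_1)\geq\ell-1-\epsilon\geq 2\ell-n-1-\epsilon.
\]
If not, we still have
\[
\dim(z_1/z_0)=\dim(z_0/z_1)+\dim(z_1)-n\geq 2\ell-n-2-\epsilon.
\]
In this case let $y$ be a generic point of the line through $z_0$ and $z_1$. Over $\overline{\C(z_0)}$, the locus of $y$ contains both $z_0$ and $z_1$, while the locus of $z_1$ does not contain $z_0$. Thus $\dim(y/z_0)\geq \dim(z_1/z_0)+1$. In both cases the lines through $z_0$ sweep out a locus of dimension at least $2\ell-n-1-\epsilon$. Since $\epsilon$ is arbitrarily small, the theorem follows.
\end{proof}

\subsection{Composing correspondences}

For the rest of this section $\cG$ and $f$ are as in Theorem \ref{thm:closed}. We first iterate Lemma \ref{lem:break} to produce one large good correspondence.

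\begin{prop}\label{prop:start}
There is a good pair $(x,y)$ of generic points with $2\dim(y/x)\geq n+f$.
\end{prop}

\begin{proof}
Choose a real number $t$ with
\[
\frac{n+f-1}{2}<t<\ell-1,
\]
and put $\epsilon=\ell-1-t$. Then $t>0$ and $n+1+\epsilon<2\ell$. An integer which is at least $2t$ is at least $n+f$, so to verify \eqref{eq:rule} it suffices to prove the lower bound $2t$. Let $\delta_*$ and $e_*$ be given by Lemma \ref{lem:families}. Choose $Z_0$ as in part (2) of that lemma, and let $y=z_0$ be a generic end point.

We construct based families $Z_j$ with end points $z_j$. Put
\[
\delta_j=\delta(Z_j),\qquad d_j=\dim(z_j/y),\qquad \Phi_j=\dim(y/z_j)-\delta_j+\delta_*.
\]
Thus $d_0=0$ and $\Phi_0\geq-\epsilon$. If $d_j\geq t$, we stop. Otherwise we obtain $(Z_{j+1},z_{j+1})$ from $(Z_j,z_j)$ by Lemma \ref{lem:break}, with $z_{j+1}$ independent of $y$ over $z_j$. We claim that if $e(Z_0)$ is large enough, then for every $j\geq 1$ which occurs,
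\begin{equation}\label{eq:claim}
e(Z_j)\geq e_*,\qquad (y,z_j)\textrm{ is good},\qquad \Phi_j\geq t+(j-1)\epsilon.
\end{equation}

We argue by induction, starting with the first condition. As long as \eqref{eq:claim} holds we have $\Phi_j\leq n$, and so $j\leq n/\epsilon+1$. We also have $\delta_j\leq 2n+\epsilon$. By Lemma \ref{lem:break}(3), the total loss $e(Z_0)-e(Z_{j+1})$ is then bounded in terms of $n$, $\ell$ and $\epsilon$. Choosing $e(Z_0)$ larger than $e_*$ plus this bound, we get $e(Z_{j+1})\geq e_*$ and hence $\delta_{j+1}\geq\delta_*$.

Let $\lambda$ be the number produced at this step. Since $\dim(z_j)=n+d_j-\dim(y/z_j)$, Lemma \ref{lem:break}(1) gives
\[
\lambda\leq\dim(z_j)+1+\delta_j-\delta_*=n+1+d_j-\Phi_j\leq n+1+\epsilon<2\ell.
\]
Here we used $d_j<t\leq\Phi_j$ when $j\geq 1$. Therefore $z_j$ and $z_{j+1}$ lie on a line. By independence and Lemma \ref{lem:break}(1),
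\begin{equation}\label{eq:sum}
\dim(y,z_j/z_{j+1})=\dim(y/z_j)+\dim(z_j/z_{j+1})\geq\Phi_j+\ell-1+(\delta_{j+1}-\delta_*).
\end{equation}
If $j=0$, then $(y,z_1)$ is good by Definition \ref{def:closed}(b). If $j\geq 1$, the right side of \eqref{eq:sum} is at least $2t$, so $(y,z_{j+1})$ is good by \eqref{eq:rule}. Finally, subtracting $\dim(z_j/y,z_{j+1})\leq d_j$ from \eqref{eq:sum} gives
\[
\Phi_{j+1}\geq\Phi_j+\ell-1-d_j.
\]
The right side is at least $t$ when $j=0$ and at least $\Phi_j+\epsilon$ when $j\geq 1$. This proves \eqref{eq:claim}.

It follows that the process stops at some $j\geq 1$. Put $z=z_j$. Then $(y,z)$ is good, $\dim(z/y)\geq t$, and $\dim(y/z)\geq\Phi_j\geq t$. Let $x$ be a conjugate of $y$ over $\C(z)$ which is independent of $y$ over $z$. Then $(x,z)$ is good and $\dim(y,z/x)\geq 2t$. So $(x,y)$ is good, and $\dim(y/x)\geq\dim(y/z)\geq t$.
\end{proof}

We now show that a largest good correspondence comes from a rational fibration, and that the fibers cannot meet each other in codimension one.

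\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Let $\sigma$ be the maximum of $\dim(y/x)$ over all good pairs of generic points, and call such a pair \emph{maximal} if it attains $\sigma$. This notion is symmetric in $x$ and $y$. By Proposition \ref{prop:start} we have $2\sigma\geq n+f$, and in particular $\sigma\geq 1$. A \emph{leaf} of a generic point $x$ is the locus over $\overline{\C(x)}$ of a point $y$ such that $(x,y)$ is maximal. We regard leaves as subvarieties of $X_\Omega$.

We claim that if $(x,y)$ is maximal, then $x$ and $y$ have the same leaves. Let $T$ be a leaf of $y$ and let $w$ be a generic point of $T$ over $\overline{\C(x,y)}$. Then $\dim(y,w/x)=2\sigma$, so $(x,w)$ is good by \eqref{eq:rule}. The locus of $w$ over $\overline{\C(x)}$ contains $T$ and has dimension at most $\sigma$. It is therefore equal to $T$, and the claim follows.

Let $T_x$ be the locus of $x$ over $\overline{\C(y)}$. It is a leaf of $y$, hence of $x$, and it contains $x$. Any leaf of $x$ is defined over $\overline{\C(y)}$, so if it contains $x$, then it contains $T_x$. Thus $T_x$ is the unique leaf of $x$ containing $x$. By uniqueness its Chow point is defined over $\C(x)$, and $x\mapsto[T_x]$ is a dominant rational map $q\colon X\dashrightarrow B$ to a projective variety. If $x'$ is a generic point of $T_x$ over $\overline{\C(x)}$, the claim gives $T_{x'}=T_x$. Conversely, a generic point $x'$ of $X$ with $q(x')=q(x)$ lies in $T_{x'}=T_x$. So if $\Gamma\subset B\times X$ is the closure of the graph of $q$, the fiber of $\Gamma$ over $q(x)$ is $T_x$.

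Let $S$ be the locus of $(x,x')$, where $x'$ is generic in $T_x$. It belongs to $\cG$, contains the diagonal, and has dimension $n+\sigma$. Any member of $\cG$ containing the diagonal has dimension at most $n+\sigma$. If equality holds, its fiber over $x$ has a component which is a leaf containing $x$, so this member is $S$. Since the general fiber of $q$ is irreducible, $K_S=q^*\C(B)$. This field contains non-constant functions unless $S=X\times X$.

Suppose that a non-constant $\phi\in K_S$ has an ample $\Q$-Cartier divisor of poles $E$. Let $b$ be a generic point of $B$. Then $\Gamma_b\cap E$ has an irreducible component of dimension $\sigma-1$. Let $z$ be its generic point over $\overline{\C(b)}$. If $b$ were an isolated point of the fiber of $\Gamma\to X$ over $z$, then by Zariski's main theorem $q$ would be regular at $z$ with $q(z)=b$. But then $\phi$ would be regular at $z$, which is false. So this fiber has a positive-dimensional irreducible component through $b$. Let $b'$ be its generic point over $\overline{\C(b,z)}$. Since $b'$ specializes to $b$, it is a generic point of $B$.

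Choose a generic point $y$ of $\Gamma_{b'}$ and then a generic point $x$ of $\Gamma_b$, each over all the points chosen before. These are generic points of $X$ with $q(x)=b$ and $q(y)=b'$. The pairs $(x,z)$ and $(y,z)$ lie in $S$, so they are good. Furthermore
\[
\dim(z/x)=\sigma-1,\qquad \dim(y/x,z)=\dim(b'/b,z)+\sigma\geq\sigma+1.
\]
Thus $\dim(y,z/x)\geq 2\sigma$, and $(x,y)$ is good by \eqref{eq:rule}. But $\dim(y/x)\geq\sigma+1$, contradicting the definition of $\sigma$.
\end{proof}

\section{A Barth Theorem}\label{sec3}

In this section we attach to each cohomology class of degree $i$ an $(i-1)$-closed set of correspondences. We then deduce Theorem \ref{thm:main} from Theorem \ref{thm:closed}.

\subsection{Transporting cohomology classes}

Let $g\colon S'\to S$ be a surjective morphism of smooth projective varieties. By a \emph{retraction} we mean a degree-preserving $H^*(S)$-linear map $\rho\colon H^*(S')\to H^*(S)$ with $\rho(1)=1$. Retractions always exist: take a multiple of $\alpha\mapsto g_*(\alpha\,\omega^{\dim S'-\dim S})$ with $\omega$ ample. The following lemma provides retractions with additional properties.

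\begin{lem}\label{lem:retraction}
Let $g\colon V\to S$ be a surjective morphism of projective varieties with $S$ smooth, and put $f=\dim V-\dim S$. Let $\eta\in H^2(V)$ be the class of a $g$-ample line bundle and let $V'\to V$ be a resolution. Then there is a retraction $\rho\colon H^*(V')\to H^*(S)$ such that for $\alpha\in H^j(V')$:
\begin{enumerate}[\rm(1)]
\item $\rho(\eta\alpha)=0$ if $j+2\leq f+1$;
\item $\rho(\alpha)=0$ if $\eta^k\alpha=0$ for some $k\geq 0$ with $j+2k\leq f+1$.
\end{enumerate}
\end{lem}

\begin{proof}
The decomposition theorem \cite{BBD} gives an $H^*(V)$-linear projection $H^*(V')\to IH^*(V)$ which sends $1$ to $1$. So it suffices to construct $\rho$ on $IH^*(V)$.

Put $s=\dim S$. By the decomposition theorem and the relative hard Lefschetz theorem \cite{BBD}, there are semisimple perverse sheaves $\mathcal P_p$ on $S$ and maps $\iota_p\colon\mathcal P_p[p]\to Rg_*IC_V$ such that
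\[
\bigoplus\eta^m\circ\iota_p\colon\ \bigoplus_{p\geq 0}\ \bigoplus_{m=0}^{p}\mathcal P_p[p-2m]\longrightarrow Rg_*IC_V
\]
is an isomorphism. Indeed, we take $\mathcal P_p$ to be the primitive part of the perverse cohomology in degree $-p$, and the displayed map is an isomorphism on perverse cohomology. Passing to hypercohomology, we get graded $H^*(S)$-submodules $M_p\subset IH^*(V)$ with
\begin{equation}\label{eq:decomp}
IH^*(V)=\bigoplus_{p\geq 0}\ \bigoplus_{m=0}^{p}\eta^mM_p,
\end{equation}
where $\eta^m$ is injective on $M_p$ for $m\leq p$. The part of $M_p$ in degree $j$ is $\mathbb H^{j-s-f+p}(S,\mathcal P_p)$, which vanishes for $j<f-p$. If $f-p+2m\leq f+1$, then $m\leq p$. Hence
\begin{equation}\label{eq:free}
\Bigl(\bigoplus_pM_p\Bigr)\otimes\Q[\eta]\longrightarrow IH^*(V)\quad\textrm{is bijective in degrees}\leq f+1.
\end{equation}

The space $IH^0(V)$ is spanned by $1$, so $1$ lies in some $M_p$, necessarily with $p\geq f$. Over a dense open subset of $S$ the sheaves $\mathcal P_p$ with $p>f$ vanish, while the class $1$ does not. Thus $1\in M_f$, and it defines a non-zero map $\Q_S[s]\to\mathcal P_f$. This map has a left inverse because $\mathcal P_f$ is semisimple. We obtain an $H^*(S)$-linear map $M_f\to H^*(S)$ sending $1$ to $1$. Let $\rho$ be its extension by zero on the other summands of \eqref{eq:decomp}. Both (1) and (2) follow from \eqref{eq:free}.
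\end{proof}

We return to Setup \ref{setup}. Let $h\in H^2(X)$ be the class of $H$, and write $h_u=u^*h$ for a morphism $u$ to $X$. Fix integers $i\geq 1$ and $k\geq 0$ with $2k<i$, and a class $\gamma\in H^i(X)$ such that
\begin{equation}\label{eq:divisible}
\pi^*\gamma\in h_\pi^k\cdot H^{i-2k}(Y).
\end{equation}
For any morphism $u\colon S\to X$ from a smooth projective variety, $u^*\gamma$ is then divisible by $h_u^k$. To see this, resolve a component of $S\times_XY$ which dominates $S$ and apply a retraction. The quotient need not be unique, nor come from $X$, and the next definition allows for this.

\begin{defn}
A morphism $(u,v)\colon S\to X\times X$ from a smooth projective variety \emph{transports $\gamma$ at level $k$} if there are classes $\beta_u,\beta_v\in H^{i-2k}(S)$ with
\[
u^*\gamma=h_u^k\beta_u,\qquad v^*\gamma=h_v^k\beta_v,\qquad \beta_u-\beta_v\in h_uH^*(S)+h_vH^*(S).
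\]
\end{defn}

This property is preserved by composing with any morphism $S'\to S$ of smooth projective varieties. Using a retraction, we see that it also descends along surjective ones. It therefore depends only on the image of $S$ in $X\times X$. Let $\cG(\gamma,k)$ be the set of images of morphisms which transport $\gamma$ at level $k$.

\begin{prop}\label{prop:good}
The set $\cG(\gamma,k)$ is $(i-1)$-closed. If it contains $X\times X$, then $\pi^*\gamma$ is divisible by $h_\pi^{k+1}$.
\end{prop}

\begin{proof}
Condition (a) of Definition \ref{def:closed} follows from the remarks above.

For (b), note that a line cannot degenerate to a reducible or non-reduced cycle. By \cite[II.2.12 and II.2.14]{Kollar96}, the lines are therefore parametrized by projective varieties carrying $\PP^1$-bundles which map to $X$. It suffices to treat the following case: $S$ is smooth and projective, $U\to S$ is a $\PP^1$-bundle, $w\colon U\to X$ is non-constant on the fibers, and $u$ and $v$ are the restrictions of $w$ to two sections. Write $w^*\gamma=h_w^k\beta$. By the Leray--Hirsch theorem $\beta=\beta_0+h_w\beta_1$ with $\beta_0,\beta_1\in H^*(S)$. Restricting $\beta$ to the two sections gives classes $\beta_u$ and $\beta_v$ whose difference is $(h_u-h_v)\beta_1$.

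For (c), suppose that $(x,z)$ and $(z,y)$ are good and that $f:=\dim(z/x,y)\geq i-1$. Let $(u,v)\colon S\to X\times X$ be a resolution of the locus of $(x,y)$. Let $V\subset S\times X$ be the locus of $((x,y),z)$, and let $w\colon V\to X$ be the second projection. Then $V\to S$ is surjective, $\dim V-\dim S=f$, and $\eta:=h_w$ is relatively ample. On a resolution $V'$ of $V$, both $(u,w)$ and $(w,v)$ transport $\gamma$. Let $(\beta_u,\beta_w)$ and $(\beta'_w,\beta_v)$ be the corresponding classes, and let $\rho$ be the retraction of Lemma \ref{lem:retraction}. On $S$ we have
\[
u^*\gamma=h_u^k\rho(\beta_u),\qquad v^*\gamma=h_v^k\rho(\beta_v).
\]
Now write
\[
\beta_u-\beta_v=(\beta_u-\beta_w)+(\beta_w-\beta'_w)+(\beta'_w-\beta_v).
\]
The first and last terms lie in the ideal generated by $h_u$, $h_v$ and $\eta$. The middle term has degree $i-2k$ and is killed by $\eta^k$. Since $i\leq f+1$, Lemma \ref{lem:retraction} shows that $\rho(\beta_u)-\rho(\beta_v)$ lies in $h_uH^*(S)+h_vH^*(S)$. Thus $(x,y)$ is good.

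Finally, suppose that $X\times X\in\cG(\gamma,k)$, and take $S=Y\times Y$. Consider the K\"unneth component of $\beta_u$ in $H^0(Y)\otimes H^{i-2k}(Y)$. We have $h_u^k\beta_u=\pi^*\gamma\otimes 1$ and $i-2k>0$, so this component is killed by $h_u^k$. We may assume $h_\pi^k\neq 0$, since otherwise $\pi^*\gamma=0$. Then the component is zero. In other words, $\beta_u$ vanishes on $\{\mathrm{pt}\}\times Y$. The restriction of $\beta_v$ to $\{\mathrm{pt}\}\times Y$ is therefore divisible by $h_\pi$, and its product with $h_\pi^k$ is $\pi^*\gamma$.
\end{proof}

\subsection{Mori fiber spaces}

We can now combine Theorem \ref{thm:closed} with Proposition \ref{prop:good}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\ell=l(R)$. The statement is clear for $i=0$, so fix $i$ with $1\leq i<2\ell-n$. In particular $\ell>(n+1)/2$.

We may replace $F$ by the geometric generic fiber of $\varphi$, viewed as a complex variety through an isomorphism $\overline{\C(W)}\simeq\C$. This does not change the dimension of $\Hp^i(F)$, by generic base change in \'etale cohomology applied to $X$ and to a resolution of $X$. The absolute Galois group $G$ of $\C(W)$ acts on the scheme $F$. When $W$ is a point, $F=X$ and $G$ is trivial. Let $H$ be the restriction to $F$ of a very ample divisor on $X$. Then $F$ is normal and $-(K_F+\Delta|_F)$ is numerically a positive multiple of $H$. By specialization, it has degree at least $\ell$ on every rational curve in $F$. By Remark \ref{rem:setup}, Setup \ref{setup} applies to $F$. Let $\pi\colon Y\to F$ be a resolution.

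We show by induction on $k\leq\lceil i/2\rceil$ that \eqref{eq:divisible} holds for every $\gamma\in H^i(F)$. There is nothing to prove for $k=0$. Assume the statement for some $k$ with $2k<i$, and put
\[
\cG=\bigcap_{\gamma\in H^i(F)}\cG(\gamma,k).
\]
By Proposition \ref{prop:good} this set is $(i-1)$-closed, and $i-1<2\ell-n-1$. Let $S\in\cG$ be the subvariety given by Theorem \ref{thm:closed}.

Membership in $\cG$ is expressed by the solvability of linear equations in cohomology, so it can be tested in \'etale cohomology with $\Q_p$-coefficients. Since $H$ is $G$-invariant, $G$ preserves $\cG$. By uniqueness it preserves $S$, and hence the field $K_S$.

Suppose that $S\neq F\times F$ and choose a non-constant function in $K_S$. Its $G$-orbit is finite, and some elementary symmetric function $\phi$ of this orbit is non-constant. Then $\phi\in K_S$, and $\phi$ comes from a rational function on $X$. The divisor of poles of this function dominates $W$. It is $\Q$-Cartier because $X$ is $\Q$-factorial, and it is positive on $R$. So its restriction to $F$ is ample, which contradicts Theorem \ref{thm:closed}. Thus $F\times F\in\cG$, and Proposition \ref{prop:good} completes the induction.

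Taking $k=\lceil i/2\rceil$, we conclude that $\Hp^i(F)$ is zero if $i$ is odd and is spanned by $h_\pi^{i/2}$ if $i$ is even. As $h_\pi^j\neq 0$ exactly when $j\leq n$, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fano}]
Apply Theorem \ref{thm:main} with $\Delta=0$ and $W$ a point. We get $l(R)\leq(n+i)/2$. The infimum defining $l(R)$ is attained because $K_X$ is $\Q$-Cartier.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quotient}]
The variety $X$ is $\Q$-factorial and is a rational homology manifold. Thus $\Hp^i(X)=H^i(X)$, and the first assertion follows from Theorem \ref{thm:main}. By Poincar\'e duality a subvariety of codimension $j<\ell-n/2$ has a class in $H^{2j}(X)=\Q h^j$, where $h$ is an ample class. This class is a positive multiple of $h^j$, so its restriction to any subvariety of dimension at least $j$ is non-zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:picard}]
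A Cartier divisor on $F$ whose class in $\Hp^2(F)$ vanishes is numerically trivial, and $\Hp^2(F)$ is one-dimensional by Theorem \ref{thm:main}.
\end{proof}

We close by checking that both of our bounds are optimal.

\begin{rem}\label{rem:sharp}
In each of the following examples $\dim H^i(F)=2$ for $i=2\,l(R)-n$.
\[
\begin{array}{l|c|c|c}
F & n & l(R) & i\\ \hline
\PP^m\times\PP^m & 2m & m+1 & 2\\
\mathrm{Gr}(2,m),\ m\geq 4 & 2m-4 & m & 4\\
\textrm{spinor tenfold} & 10 & 8 & 6\\
\textrm{Cayley plane} & 16 & 12 & 8\\
\textrm{smooth quadric} & 2m & 2m & 2m
\end{array}
\]
The first occurs as the fiber of a Mori fiber space whose monodromy exchanges the two factors.

For Theorem \ref{thm:locus}, let $2\leq m\leq n$ and consider $X=\PP(1^m,2^{n+1-m})$. This is the cone with vertex $\PP^{n-m}$ over the second Veronese embedding of $\PP^{m-1}$, and $l(R)=n+1-m/2$. The curves of anticanonical degree less than $2\,l(R)$ through a general point are the lines joining it to the vertex. They sweep out a linear space of dimension $n+1-m=2\,l(R)-n-1$.
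\end{rem}

\end{document}
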